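\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[Minkowski content of boundary singularities]{Minkowski content of the singular set of the Navier--Stokes equations near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study suitable weak solutions of the time-dependent Navier--Stokes equations with the no-slip condition in a smooth bounded domain of $\bR^d$, $d=3,4$. We prove that the set of boundary singular points has zero $(d-2)$-dimensional parabolic Minkowski content. In three dimensions, this lowers the known bound on its box-counting dimension from $10/9$ to the Caffarelli--Kohn--Nirenberg exponent $1$.
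\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{3,4\}$ and let $\Omega\subset\bR^d$ be a bounded domain with $C^\infty$ boundary. This paper concerns the incompressible Navier--Stokes equations
\begin{equation}\label{ns}
\left\{\begin{aligned}
u_t+u\cdot\nabla u-\Delta u+\nabla p&=0,\\
\nabla\cdot u&=0
\end{aligned}\right.
\end{equation}
in $Q_T:=\Omega\times(0,T)$, with $u=0$ on $\partial\Omega$. We ask how many small cylinders of equal size are needed to cover the singularities of $u$ on the boundary.

A distributional solution $(u,p)$ of \eqref{ns} is called a suitable weak solution if $u\in L_\infty(0,T;L_2(\Omega))\cap L_2(0,T;H^1_0(\Omega))$, $p\in L_{3/2}(\Omega\times(t,T))$ for every $t>0$, and
\begin{multline}\label{energy}
\int_\Omega|u(x,t)|^2\psi(x,t)\,dx+2\int_{Q_t}|\nabla u|^2\psi\,dx\,ds\\
\le\int_{Q_t}|u|^2(\psi_t+\Delta\psi)+(|u|^2+2p)u\cdot\nabla\psi\,dx\,ds
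\end{multline}
for a.e.\ $t$ and all non-negative $\psi\in C^\infty(\bar\Omega\times[0,T])$ which vanish near $t=0$. A point of $\bar\Omega\times(0,T]$ is regular if $u$ is essentially bounded near it, and $\cS$ denotes the set of all other points. At a regular boundary point $u$ is in fact H\"older continuous; see \cite{CLT}.

For $X\subset\bR^{d+1}$, let $\cM(X,r)$ be the least number of cylinders of the form $B(x,r)\times(t-r^2,t+r^2)$ that cover $X$. The upper parabolic Minkowski (or box-counting) dimension of $X$ is
$$
\limsup_{r\searrow0}\frac{\log\cM(X,r)}{\log(1/r)}.
$$
We say that $X$ has zero $k$-dimensional Minkowski content if $r^k\cM(X,r)\to0$. Our main result is that, away from $t=0$, the boundary part of $\cS$ has this property with $k=d-2$.

In three dimensions, Caffarelli, Kohn, and Nirenberg \cite{CKN} proved that the interior singular set has zero one-dimensional parabolic Hausdorff measure. The boundary was first considered by Scheffer \cite{Sch}. The theorem of \cite{CKN} was carried to a flat boundary by Seregin \cite{Se}, and to a curved one by Seregin, Shilkin, and Solonnikov \cite{SSS}. In four dimensions, Dong and Gu \cite{DG} showed that the two-dimensional Hausdorff measure of $\cS$ vanishes up to the boundary.

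These theorems use covers by cylinders of different sizes, and they do not bound the Minkowski dimension. Whether this larger dimension obeys the same bound has been the subject of a series of papers on the case $d=3$. For interior points, Robinson and Sadowski \cite{RS} obtained the bound $5/3$. It was lowered by Kukavica \cite{Ku}, Koh and Yang \cite{KY}, and others, and then to $7/6$ by Wang and Yang \cite{WY}. See also the recent preprint of Lu, Chi, and Ren \cite{LCR}. For boundary points, a first bound is due to Choe and Yang \cite{CY}, and the best one known to us is $10/9$, proved in \cite{WY}. The objective of this paper is to close the gap at the boundary.

We now state our results, starting with an $\epsilon$-regularity criterion at a single scale. The notation is explained in Sections \ref{s21} and \ref{s31}. In short, $E$ is the scaled Dirichlet integral, and $G$ is a scaled norm, of type $L_1$ in time, of the part of $\nabla p$ generated outside the cylinder.

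\begin{theorem}\label{th1}
There are positive numbers $\epsilon_0$ and $r_\Omega$, depending only on $\Omega$, for which the following holds. Let $(u,p)$ be a suitable weak solution of \eqref{ns}, $\hat z=(\hat x,\hat t)\in\partial\Omega\times(0,T]$, $r\le r_\Omega$, and $16r^2<\hat t$. If
$$
E(4r,\hat z)+G(r,\hat z)\le\epsilon_0,
$$
then $u$ is essentially bounded in $\omega(\hat z,r/4)$.
\end{theorem}

Both quantities can be summed along the boundary without loss. This gives a covering estimate, which also counts the interior singular points close to the boundary. We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{theorem}\label{th2}
Let $(u,p)$ be a suitable weak solution of \eqref{ns} and $t_*\in(0,T)$. Then for all sufficiently small $r$,
$$
\cM\big(\cS\cap\{\delta(x)\le r,\ t\ge t_*\},r\big)\le Nr^{2-d}\int_0^T\!\!\int_{\{\delta<r^{1/d}\}}|\nabla u|^2\,dx\,dt,
$$
where $N$ depends only on $\Omega$.
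\end{theorem}

The integral on the right tends to zero with $r$, so the next theorem is an immediate consequence.

\begin{theorem}\label{th3}
Under the same assumptions, $\cS\cap(\partial\Omega\times[t_*,T])$ has zero $(d-2)$-dimensional Minkowski content. In particular, its upper parabolic Minkowski dimension is at most $1$ when $d=3$, and at most $2$ when $d=4$.
\end{theorem}

Zero Minkowski content implies zero Hausdorff measure. Thus, for smooth domains and zero force, Theorem \ref{th3} also strengthens the time-dependent boundary results of \cite{Se,SSS,DG}. There is a local version as well. Let $Q^+(r)=B^+(r)\times(-r^2,0)$, where $B^+(r)=\{|x|<r,\ x_d>0\}$.

\begin{theorem}\label{th4}
Let $(u,p)$ solve \eqref{ns} in $Q^+(1)$, with $u$ in the energy class, $p\in L_{3/2}(Q^+(1))$, and $u=0$ on $\{x_d=0\}$. Assume that \eqref{energy} holds in $Q^+(1)$ for test functions vanishing near $\{|x|=1\}\cup\{t=-1\}$. Then the set of singular points in $\overline{Q^+(1/16)}\cap\{x_d=0\}$ has zero $(d-2)$-dimensional Minkowski content.
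\end{theorem}

Our proofs build on the scheme of Dong and Gu \cite{DG}. Following Seregin \cite{Se}, they split the pressure near the boundary into a part driven by the local nonlinearity and a part which is more regular in space. They obtain a first decay estimate without compactness, by an iteration in which the pressure is estimated from scales several steps back. A bootstrap and the heat equation then give regularity.

The obstacle to counting singular points in this way is the time integrability of the pressure. The linear estimates behind the splitting need a time exponent greater than one, and so do the boundary criteria in \cite{GKT,DW}. Summing such norms over cylinders costs a power of $r$. We therefore perform the splitting at all scales at once, and replace the local linear estimates by a bound for the kernel of the Stokes pressure (Proposition \ref{kernel}). This bound reaches the time exponent one for forces $F$ with $F/\delta\in L_1$. By Hardy's inequality, $F=-u\cdot\nabla u$ is such a force, and its norm is controlled by $\int|\nabla u|^2$.

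Some ingredients have precedents. In the whole space, Vasseur \cite{Va} and Choi and Vasseur \cite{CV} used pressure quantities which are only integrable in time and scale like $\int|\nabla u|^2$. The separation of the Stokes pressure from the Helmholtz pressure is as in Liu, Liu, and Pego \cite{LLP}. In a half space, pointwise kernel bounds come from explicit formulas; see \cite{So77,KLLT}. In a curved domain we use instead tangential vector fields, a standard device (see, e.g., \cite{MR}), with a weight centered at the source.

We remark that the Minkowski dimension of the whole interior singular set is not addressed here. Our argument starts from the boundary Poincar\'e inequality, which is not available far from $\partial\Omega$.

The paper has two parts. Section \ref{s2} treats the pressure of the linear Stokes system. In Section \ref{s3}, we prove Theorem \ref{th1} in three steps and then deduce Theorems \ref{th2} and \ref{th4}. Two routine consequences of \eqref{energy} are proved in the Appendix.

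\section{The Stokes system}\label{s2}

\subsection{Notation and Settings}\label{s21}
For $\hat z=(\hat x,\hat t)$, we write
\begin{gather*}
Q(\hat z,r)=B(\hat x,r)\times(\hat t-r^2,\hat t),\\
\Omega(\hat x,r)=B(\hat x,r)\cap\Omega,\qquad\omega(\hat z,r)=Q(\hat z,r)\cap Q_T.
\end{gather*}
The space $L_{m,n}$ has exponent $m$ in $x$ and exponent $n$ in $t$, and $\|\cdot\|_m$ is the norm of $L_m(\Omega)$. The letter $N$ denotes constants which depend only on $\Omega$ and on the number of derivatives involved. We fix
$$
q=\frac{d+3}{d+2},\qquad q'=d+3,\qquad\theta=\frac{d+2}{q'},\qquad\kappa=\frac d{d-1}.
$$
Note that $q<4/3$, $2q<d$, and $\theta<1$.

Let $\bP$ be the Helmholtz projection, $\bQ=I-\bP$, and $L_{q,\sigma}=\bP L_q(\Omega)$. Let $\cA=-\bP\Delta$ be the Stokes operator with the zero boundary condition. We shall use the following classical facts.

\begin{lemma}\label{known}
{\rm(i)} The operator $\bQ$ is bounded on $W^k_m(\Omega)$ for $k\ge0$ and $1<m<\infty$. Outside the support of $f$, we have $\bQ f(x)=\int H(x,y)f(y)\,dy$, where $|\nabla_x^kH(x,y)|\le N|x-y|^{-d-k}$.

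{\rm(ii)} The semigroup $e^{-t\cA}$ is bounded and analytic on $L_{q,\sigma}$, and $\|w\|_{W^{2k}_q}\le N\|\cA^kw\|_q$ for $w\in D(\cA^k)$. Every $b\in L_{q,\sigma}\cap W^1_q$ belongs to $D(\cA^{1/4})$, and $\|\cA^{1/4}b\|_q\le N\|b\|_q^{1/2}\|b\|_{W^1_q}^{1/2}$.

{\rm(iii)} If $g\in L_q(\Omega\times(0,\infty))$ and $w(t)=\int_0^te^{-(t-s)\cA}\bP g(s)\,ds$, then $w_t$, $w$, and $\nabla^2w$ are bounded in $L_q(\Omega\times(0,\infty))$ by $N\|g\|_{L_q}$.
\end{lemma}

In (i), $H$ is the mixed second derivative of the Neumann function; see \cite{So70}. For (ii), see \cite{Gi81,Gi85}. No condition on the tangential trace of $b$ is needed there because $1/2<1/q$. For (iii), see \cite{So77,GS}.

\begin{lemma}\label{data}
Let $0<\lambda\le\operatorname{diam}\Omega$, and let $b\in L_{q,\sigma}$ satisfy $\|b\|_q+\lambda\|\nabla b\|_q\le M$. Put
\begin{equation}\label{duh}
w(t)=e^{-t\cA}b+\int_0^te^{-(t-s)\cA}\bP g(s)\,ds,\qquad\nabla\pi=\bQ(g+\Delta w).
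\end{equation}
Then
$$
\|w\|_{L_q(0,\infty;W^2_q)}+\|\nabla\pi\|_{L_q(\Omega\times(0,\infty))}\le N\big(\lambda^{-2/q'}M+\|g\|_{L_q(\Omega\times(0,\infty))}\big).
$$
\end{lemma}

\begin{proof}
By Lemma \ref{known} (ii), $\|\cA e^{-t\cA}b\|_q\le NM\min\{\lambda^{-1/2}t^{-3/4},t^{-1}\}$. Since $1<q<4/3$, this function has $L_q(0,\infty)$ norm at most $N\lambda^{-2/q'}M$. The other term is covered by Lemma \ref{known} (iii).
\end{proof}

For $F\in L_q(Q_T)$, let $v$ solve the Stokes system with force $F$ and zero initial and boundary data. We denote its pressure gradient by
$$
\cP F=\bQ F+\bQ\Delta v.
$$
We also set
$$
\|F\|_*=\|F\|_{L_{\kappa,1}(Q_T)}+\|F/\delta\|_{L_1(Q_T)}.
$$
Finally, let $K(x,y,t)$ be the kernel of $\bQ\Delta e^{-t\cA}\bP$. Expanding in eigenfunctions of $\cA$ shows that $K$ is smooth on $\bar\Omega\times\bar\Omega\times(0,\infty)$.

\subsection{The kernel estimate}

\begin{proposition}\label{kernel}
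There is a measurable function $h\ge0$ such that
\begin{gather*}
|K(x,y,t)|\le h(y,t)\big(\delta(y)+|x-y|+\sqrt t\big)^{-d/q},\\
\|h(y,\cdot)\|_{L_q(0,\infty)}\le N\delta(y)^{-\theta}
\end{gather*}
for all $x,y\in\Omega$ and $t>0$.
\end{proposition}

\begin{proof}
Fix $y\in\Omega$, and put $\lambda=\delta(y)/8$ and $\varrho(x)=(\lambda^2+|x-y|^2)^{1/2}$. Let $a\in C_0^\infty(B(y,\lambda))$ be a vector field with $\|a\|_1\le1$, and let
$$
\nabla\pi(t)=\bQ\Delta e^{-t\cA}\bP a.
$$
The function $\pi(t)$ is harmonic. We shall prove that
\begin{equation}\label{goal}
\Big\|\sup_{x\in\Omega}\,(\varrho(x)+\sqrt t)^{d/q}|\nabla\pi(x,t)|\Big\|_{L_q(0,\infty)}\le N\lambda^{-\theta}.
\end{equation}
The proposition follows by letting $a$ tend to a point mass at $y$ and using Fatou's lemma.

\emph{Reduction to regular data.} Let $\Phi$ be the fundamental solution of $\Delta$ in $\bR^d$, and put
$$
\phi=\Phi*\Div a,\qquad\Psi_{ij}=\Phi*(\partial_ja_i-\partial_ia_j).
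$$
Then $\Psi$ is antisymmetric and $a=\nabla\phi+\Div\Psi$. Take a standard cut-off function $\zeta\in C_0^\infty(B(y,3\lambda))$ which equals $1$ on $B(y,2\lambda)$. We have
$$
a=\nabla(\zeta\phi)+\Div(\zeta\Psi)+c,\qquad c=-\phi\nabla\zeta-\Psi\nabla\zeta.
$$
Since $\nabla\zeta$ is supported at distance at least $\lambda$ from the support of $a$, we have $|\nabla^kc|\le N\lambda^{-d-k}$. The field $b=\bP c$ then satisfies
\begin{equation}\label{best}
|\nabla^kb|\le N\varrho^{-d-k},\qquad\text{and so}\qquad\|\varrho^k\nabla^kb\|_q\le N\lambda^{-d/q'}.
\end{equation}
Indeed, for $|x-y|\ge4\lambda$ this follows from Lemma \ref{known} (i). For $|x-y|<4\lambda$, it follows from $\|\bQ c\|_2\le\|c\|_2$ and interior estimates for the Poisson equation.

Next take a standard cut-off function $\eta(t)$ which equals $1$ for $t\le\lambda^2$ and $0$ for $t\ge2\lambda^2$. With $e^{t\Delta}$ the heat semigroup of $\bR^d$, put
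\begin{gather*}
V=\eta\Div(\zeta e^{t\Delta}\Psi),\\
g=\Delta V-V_t=\Div\big(\eta[\Delta,\zeta]e^{t\Delta}\Psi-\eta'\zeta e^{t\Delta}\Psi\big).
\end{gather*}
Both fields are divergence free and supported in $B(y,3\lambda)\times[0,2\lambda^2]$. The formula for $g$ involves $e^{t\Delta}\Psi$ only where $|x-y|\ge2\lambda$ or $t\ge\lambda^2$. Since $|\nabla^ke^{t\Delta}\nabla\Phi(x)|\le N(|x|+\sqrt t)^{1-d-k}$, we obtain
\begin{equation}\label{gest}
|\nabla^kg|\le N\lambda^{-d-2-k}.
\end{equation}

Let $w=e^{-t\cA}\bP a-V$. Because $\bQ\Delta V=0$ and $\bP a-V(0)=b$, the pair $(w,\pi)$ is given by \eqref{duh} with these $b$ and $g$. It is smooth on $\bar\Omega\times(0,\infty)$.

\emph{Tangential derivatives.} Call a smooth scalar or matrix function $\sigma$ on $\bar\Omega$ admissible if $|\nabla^k\sigma|\le N\varrho^{-k}$ for all $k\ge0$, with constants independent of $y$ and $a$. Let $n$ be a smooth extension of the unit normal to $\bar\Omega$, and set
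$$
\tau_i=e_i-n_in,\qquad Z_i=\varrho\tau_i,\qquad i=1,\dots,d.
$$
The fields $Z_i$ are tangent to $\partial\Omega$. As first-order differential operators, they map admissible functions to admissible functions. For a vector field $f$, define
$$
L_if=(Z_i\cdot\nabla)f-(f\cdot\nabla)Z_i+(\Div Z_i)f.
$$
Thus $L_i$ is the operator $Z_i$ plus an admissible matrix. If $\Div f=0$, then
\begin{equation}\label{lie}
(L_if)_k=\partial_j\big((Z_i)_jf_k-(Z_i)_kf_j\big),
\end{equation}
and hence $\Div L_if=0$. If $f$ vanishes on $\partial\Omega$, or is tangent to it, then the same is true of $L_if$.

Write $U(w,\pi)=(\nabla^2w,\varrho^{-1}\nabla w,\varrho^{-2}w,\nabla\pi)$. For any smooth pair $(w,\pi)$, the Leibniz rule gives
\begin{align*}
U(L_iw,Z_i\pi)&=Z_iU(w,\pi)+\sigma U(w,\pi),\\
(\partial_t-\Delta)L_iw+\nabla Z_i\pi&=L_i(w_t-\Delta w+\nabla\pi)+\sigma'U(w,\pi),
\end{align*}
with admissible $\sigma$ and $\sigma'$.

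We return to our solution and abbreviate $U=U(w,\pi)$. For $\alpha=(i_1,\dots,i_k)$, let $|\alpha|=k$, $Z^\alpha=Z_{i_1}\cdots Z_{i_k}$, and $L^\alpha=L_{i_1}\cdots L_{i_k}$. By induction on $|\alpha|$, the pair $(L^\alpha w,Z^\alpha\pi)$ solves the Stokes system with zero boundary values and a force $g^\alpha$, where
\begin{equation}\label{comm}
\begin{aligned}
g^\alpha&=L^\alpha g+\sum_{|\beta|<|\alpha|}\sigma_{\alpha\beta}Z^\beta U,\\
U(L^\alpha w,Z^\alpha\pi)&=Z^\alpha U+\sum_{|\beta|<|\alpha|}\sigma'_{\alpha\beta}Z^\beta U,
\end{aligned}
\end{equation}
and all the coefficients are admissible. We claim that
\begin{equation}\label{conormal}
\|Z^\alpha U\|_{L_q(\Omega\times(0,\infty))}\le N\lambda^{-\theta}\qquad\text{for every }\alpha.
\end{equation}
We prove this by induction on $|\alpha|$, together with the statement that $L^\alpha w$ is given by \eqref{duh} with data $L^\alpha b$ and $g^\alpha$.

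Assume both statements for all shorter sequences. By \eqref{gest} and \eqref{comm}, $\|g^\alpha\|_{L_q}\le N\lambda^{-\theta}$. The field $L^\alpha b$ is divergence free and tangent to $\partial\Omega$, so it belongs to $L_{q,\sigma}$. By \eqref{best},
$$
\|L^\alpha b\|_q+\lambda\|\nabla L^\alpha b\|_q\le N\lambda^{-d/q'}.
$$
The representation \eqref{duh} is already known when $|\alpha|=0$. Otherwise write $L^\alpha=L_iL^\beta$. Then $L^\beta w(s)\to L^\beta b$ in $L_q$ as $s\to0$, so \eqref{lie} gives $L^\alpha w(s)\to L^\alpha b$ in $W^{-1}_q$. Test the equation for $L^\alpha w$ on $(\epsilon,t)$ with $e^{-(t-s)\cA}\varphi$, where $\varphi\in C_0^\infty(\Omega)$ is divergence free. Letting $\epsilon\to0$ yields \eqref{duh}.

Since $2q<d$, an extension and Hardy's inequality about the point $y$ give
$$
\|\varrho^{-1}\nabla f\|_q+\|\varrho^{-2}f\|_q\le N\|f\|_{W^2_q}.
$$
Lemma \ref{data} therefore bounds $U(L^\alpha w,Z^\alpha\pi)$ in $L_q$ by $N\lambda^{-\theta}$. The second line of \eqref{comm} now gives \eqref{conormal}.

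\emph{Pointwise bounds.} At a given point $x$, choose orthonormal coordinates in which the first $d-1$ axes are orthogonal to $n(x)$. A unit vector $e\perp n(x)$ equals $\sum_i(e\cdot e_i)\tau_i(x)$. Moreover, since $\Delta\pi=0$, each derivative of $\pi$ is a linear combination of derivatives of the same order that contain the last direction at most once. It follows that
$$
\varrho^k|\nabla^{k+1}\pi|\le N\sum_{|\alpha|=k}|Z^\alpha\nabla\pi|+N\sum_{j<k}\varrho^j|\nabla^{j+1}\pi|.
$$
Hence, by \eqref{conormal}, the function $h_1(t)=\sum_{k\le d}\|\varrho^k\nabla^{k+1}\pi(t)\|_q$ satisfies $\|h_1\|_{L_q(0,\infty)}\le N\lambda^{-\theta}$. The Sobolev inequality on an interior cone with vertex $x$ and height comparable to $\varrho(x)$ yields
\begin{equation}\label{p1}
|\nabla\pi(x,t)|\le Nh_1(t)\varrho(x)^{-d/q}.
\end{equation}

For $t\ge2\lambda^2$ there is no force, and $\|w(2\lambda^2)\|_q\le N\lambda^{-d/q'}$ by \eqref{best} and \eqref{gest}. Thus Lemma \ref{known} gives
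$$
\|\nabla\pi(t)\|_{W^{2k}_q}\le N\lambda^{-d/q'}t^{-k-1}\qquad\text{for }t\ge4\lambda^2.
$$
By the Gagliardo--Nirenberg inequality between $k=0$ and $k=2$,
\begin{equation}\label{p2}
|\nabla\pi(x,t)|\le N\lambda^{-d/q'}t^{-1}t^{-d/(2q)}\qquad\text{for }t\ge4\lambda^2.
\end{equation}
The norm of $\lambda^{-d/q'}t^{-1}$ in $L_q(4\lambda^2,\infty)$ is at most $N\lambda^{-\theta}$. We use \eqref{p1} where $\sqrt t\le2\varrho(x)$ and \eqref{p2} elsewhere, and \eqref{goal} follows.
\end{proof}

\subsection{Estimates of the pressure}
Two consequences of Proposition \ref{kernel} and H\"older's inequality in $t$ will be used. First, for $R>0$,
\begin{equation}\label{k1}
\int_0^\infty h(y,t)(R+\sqrt t)^{-d/q}\,dt\le N\delta(y)^{-\theta}R^{\theta-d}.
\end{equation}
Second, we have $\|K(\cdot,y,t)\|_\kappa\le Nh(y,t)(\delta(y)+\sqrt t)^{-3/q'}$, and hence
\begin{equation}\label{k2}
\int_0^\infty\|K(\cdot,y,t)\|_\kappa\,dt\le N\delta(y)^{-\theta-1/q'}=N\delta(y)^{-1}.
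\end{equation}

In the rest of this section, $F\in L_q(Q_T)$ and $\|F\|_*<\infty$. Then
\begin{equation}\label{rep}
\cP F(x,t)=\bQ F(x,t)+\int_0^t\!\!\int_\Omega K(x,y,t-s)F(y,s)\,dy\,ds.
\end{equation}
For $F\in C_0^\infty(Q_T)$ this is Duhamel's formula, the time integral being convergent by the proof of Lemma \ref{data}. The general case follows by density from Lemma \ref{known} (iii) and \eqref{k2}.

For $\hat z\in\bar\Omega\times(r^2,T]$, we measure the effect of the force outside a cylinder by
$$
W(F,\hat z,r)=r\int_{\hat t-r^2}^{\hat t}\big\|\cP\big(F1_{Q_T\setminus\omega(\hat z,2r)}\big)(t)\big\|_{L_\infty(\Omega(\hat x,r))}\,dt.
$$

\begin{lemma}\label{near}
We have $\|\cP F\|_{L_{\kappa,1}(Q_T)}\le N\|F\|_*$ and $W(F,\hat z,r)\le Nr^{2-d}\|F\|_*$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{rep}, \eqref{k2}, and the boundedness of $\bQ$ on $L_\kappa$.

For the second, put $R=R(y)=r+|y-\hat x|$. Let $(x,t)\in\omega(\hat z,r)$, $(y,s)\notin\omega(\hat z,2r)$, and $s\le t$. Either $|y-\hat x|\ge2r$, in which case $|x-y|\ge R/3$, or else $\sqrt{t-s}\ge r\ge R/3$. By \eqref{rep}, the integrand in the definition of $W$ is therefore at most
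\begin{multline}\label{far}
N\int_\Omega R^{-d}|F(y,t)|\,dy\\
+N\int_0^t\!\!\int_\Omega h(y,t-s)\big(\delta(y)+R+\sqrt{t-s}\big)^{-d/q}|F(y,s)|\,dy\,ds.
\end{multline}
The first term is bounded by $Nr^{1-d}\|F(t)\|_\kappa$. We integrate the second in $t$ by means of \eqref{k1}, and use $\delta^{-\theta}(\delta+R)^{\theta-d}\le\delta^{-1}r^{1-d}$.
\end{proof}

The next lemma says that a sum of $W$ over the whole boundary obeys essentially the same bound as a single term.

\begin{lemma}\label{sum}
Let $r\le\operatorname{diam}\Omega$. Let $x_i\in\partial\Omega$ be points at mutual distance at least $r/8$, let $t_j=T-jr^2/32>r^2$ with $j\ge0$, and put $z_{ij}=(x_i,t_j)$. Then
\begin{equation}\label{sum1}
\sum_{i,j}W(F,z_{ij},r)\le Nr^{2-d}\|F/\delta\|_{L_1(Q_T)}.
\end{equation}
If $F$ vanishes where $\delta<\ell$, then for every $i$ and $j$,
\begin{equation}\label{sum2}
W(F,z_{ij},r)\le Nr\ell^{1-d}\|F/\delta\|_{L_1(Q_T)}.
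\end{equation}
\end{lemma}

\begin{proof}
Put $R_i=r+|y-x_i|$. Since $x_i\in\partial\Omega$, we have $R_i\ge\delta(y)$, and so $R_i^{-d}\le\delta^{-\theta}R_i^{\theta-d}$. The intervals $(t_j-r^2,t_j)$ have bounded overlap. Integrating \eqref{far} over $(0,T)$ and using \eqref{k1}, we get
$$
\sum_jW(F,z_{ij},r)\le Nr\int_{Q_T}\delta(y)^{-\theta}R_i^{\theta-d}|F(y,s)|\,dy\,ds.
$$
This gives \eqref{sum2}, because $\delta^{-\theta}R_i^{\theta-d}\le\delta^{-d}$. Since $\theta<1$ and $\partial\Omega$ has dimension $d-1$,
$$
\sum_iR_i^{\theta-d}\le Nr^{1-d}\int_{\partial\Omega}|y-x|^{\theta-d}\,dS(x)\le Nr^{1-d}\delta(y)^{\theta-1}.
$$
Summing in $i$ proves \eqref{sum1}.
\end{proof}

\section{The Navier--Stokes equations}\label{s3}

\subsection{Notation and Settings}\label{s31}
Let $(u,p)$ be a suitable weak solution and $F=-u\cdot\nabla u$. The energy class gives $F\in L_{(d+2)/(d+1)}(Q_T)\subset L_q(Q_T)$. By the Sobolev and Hardy inequalities,
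$$
\|F\|_*\le N\int_{Q_T}|\nabla u|^2\,dz.
$$
We take $u$ weakly continuous in $L_2(\Omega)$. Uniqueness for the linear Stokes system gives
\begin{equation}\label{split}
u=v+\tilde u,\qquad\nabla p=\cP F+\nabla\tilde p.
\end{equation}
Here $v$ is the Stokes solution with force $F$ and zero data, $\tilde u=e^{-t\cA}u(0)$, and $\nabla\tilde p=\bQ\Delta\tilde u$. Both $\tilde u$ and $\nabla\tilde p$ are bounded on $\Omega\times(t,T)$ for every $t>0$.

We fix $r_\Omega$ so small that, for $\rho\le4r_\Omega$ and $x\in\bar\Omega$, the set $\Omega(x,\rho)$ is star-shaped with respect to a ball of radius $\rho/8$. We also require that $|B(x,\rho)\setminus\Omega|\ge|B(x,\rho)|/4$ when $x\in\partial\Omega$. The Sobolev and Poincar\'e inequalities then hold on these sets with uniform constants after scaling. All cylinders below have radius at most $4r_\Omega$ and stay away from $t=0$.

For $z=(x,t)\in\bar\Omega\times(0,T]$, we use the quantities
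\begin{align*}
A(\rho,z)&=\rho^{2-d}\esssup_{t-\rho^2<s<t}\int_{\Omega(x,\rho)}|u(y,s)|^2\,dy,\\
E(\rho,z)&=\rho^{2-d}\int_{\omega(z,\rho)}|\nabla u|^2\,dy\,ds,\\
D(\rho,z)&=\rho^{2-d}\|\nabla p\|_{L_{\kappa,1}(\omega(z,\rho))},\\
G(\rho,z)&=\rho\,\big\|\nabla p-\cP(F1_{\omega(z,2\rho)})\big\|_{L_{\infty,1}(\omega(z,\rho))},
\end{align*}
and we put $Y=A+E$. They are all invariant under the natural scaling. The center $z$ is omitted when it is fixed.

Apply the Sobolev and Hardy inequalities to $\varphi u$, where $\varphi$ is a cut-off function between $B(x,2\rho)$ and $B(x,4\rho)$. This gives
\begin{equation}\label{Floc}
\|F1_{\omega(z,2\rho)}\|_*\le N\rho^{d-2}Y(4\rho,z).
\end{equation}
When $x\in\partial\Omega$, the boundary Poincar\'e inequality allows us to replace $Y$ by $E$ in \eqref{Floc}.

\subsection{The proof}

\subsubsection{Step 1}
We begin with inequalities that relate the above quantities at different scales. The first two come from \eqref{energy} and are proved in the Appendix.

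\begin{lemma}\label{en1}
If $x\in\partial\Omega$, then $Y(\rho/2)\le N\big[E(\rho)+E^2(\rho)+D^2(\rho)\big]$.
\end{lemma}

\begin{lemma}\label{en2}
If $x\in\bar\Omega$ and $\gamma\in(0,1/2]$, then
$$
Y(\gamma\rho)\le N_1\gamma^2Y(\rho)+N_1\gamma^{-3}\big[Y^{3/2}(\rho)+Y^{1/2}(\rho)D(\rho)\big],
$$
where $N_1$ depends only on $\Omega$.
\end{lemma}

The third inequality bounds the pressure at one scale in terms of all the preceding scales. Given $z$ and $\rho_0$, we write
$$
\rho_k=2^{-k}\rho_0\quad(k\ge-2),\qquad F_j=F1_{\omega(z,2\rho_j)\setminus\omega(z,2\rho_{j+1})}\quad(j\ge0).
$$

\begin{lemma}\label{Dlem}
For $x\in\bar\Omega$ and $k\ge0$,
$$
D(\rho_k)\le N\sum_{j=0}^k2^{j-k}Y(\rho_{j-2})+N2^{-k}G(\rho_0).
$$
When $x\in\partial\Omega$, the same holds with $E$ in place of $Y$.
\end{lemma}

\begin{proof}
We decompose
$$
\nabla p=\cP(F1_{\omega(z,2\rho_k)})+\sum_{j=0}^{k-1}\cP F_j+\big[\nabla p-\cP(F1_{\omega(z,2\rho_0)})\big].
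$$
By Lemma \ref{near} and \eqref{Floc}, the first term contributes at most $NY(\rho_{k-2})$ to $D(\rho_k)$. Any other term contributes at most $N\rho_k$ times its norm in $L_{\infty,1}(\omega(z,\rho_k))$. For the bracket, this is at most $N2^{-k}G(\rho_0)$.

The force $F_j$ vanishes in $\omega(z,2\rho_{j+1})$, and $\rho_k\le\rho_{j+1}$. Hence Lemma \ref{near} and \eqref{Floc} give
$$
\rho_k\|\cP F_j\|_{L_{\infty,1}(\omega(z,\rho_k))}\le\frac{\rho_k}{\rho_{j+1}}W(F_j,z,\rho_{j+1})\le N2^{j-k}Y(\rho_{j-2}).
$$
Adding these bounds proves the lemma.
\end{proof}

\subsubsection{Step 2}
Next we obtain a first decay estimate. Fix $\gamma=2^{-l}$, with $l\ge1$ an integer, such that $N_1\gamma^2\le\gamma^{3/2}/2$.

\begin{proposition}\label{decay}
There exists $\epsilon_1>0$, depending only on $\Omega$, such that the following holds. If $x\in\bar\Omega$ and $Y(4\rho_0,z)+G(\rho_0,z)\le\epsilon_1$, then
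\begin{equation}\label{ind}
Y(\rho_k)\le\mu2^{-3k/4}\qquad\text{for }k\ge-2,
\end{equation}
where $\mu=2^{3(l+2)}\epsilon_1$. Moreover, for $k\ge l$,
\begin{equation}\label{rec}
Y(\rho_k)\le\tfrac12\gamma^{3/2}Y(\rho_{k-l})+N\gamma^{-3}\mu^{3/2}2^{-9(k-l)/8}.
\end{equation}
\end{proposition}

\begin{proof}
For $k<l$, \eqref{ind} follows from the trivial bound $Y(\rho_k)\le4^{k+2}Y(\rho_{-2})$. Let $k\ge l$, and assume \eqref{ind} for all smaller indices. Since $3/4<1$, Lemma \ref{Dlem} gives
$$
D(\rho_{k-l})\le N\mu2^{-3(k-l)/4}.
$$
Lemma \ref{en2} with $\rho=\rho_{k-l}$ then yields \eqref{rec}. The right-hand side of \eqref{rec} is at most
$$
\big(\tfrac12+N\gamma^{-15/4}\mu^{1/2}\big)\mu2^{-3k/4}.
$$
For small $\epsilon_1$, the factor in parentheses is at most $1$, which closes the induction.
\end{proof}

\subsubsection{Step 3}
We now raise the decay exponent above $1$ and use the heat equation to bound $u$.

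\begin{proof}[Proof of Theorem \ref{th1}]
We may assume that $\epsilon_0\le1$. Lemma \ref{Dlem} at $\hat z$, with $k=0$, gives $D(r,\hat z)\le N\epsilon_0$. Lemma \ref{en1} then gives $Y(r/2,\hat z)\le N\epsilon_0$.

Let $z\in\omega(\hat z,r/4)$ and $\rho_0=r/16$. Since $\omega(z,4\rho_0)\subset\omega(\hat z,r/2)$, we have $Y(4\rho_0,z)\le N\epsilon_0$. By Lemma \ref{near} and the boundary form of \eqref{Floc},
$$
G(\rho_0,z)\le G(r,\hat z)+W\big(F1_{\omega(\hat z,2r)},z,\rho_0\big)\le N\epsilon_0.
$$
So for small $\epsilon_0$, Proposition \ref{decay} applies at every such $z$. By \eqref{rec}, the numbers $y_k=2^{9k/8}Y(\rho_k,z)$ satisfy $y_k\le y_{k-l}/2+N$ for $k\ge l$. Therefore
\begin{equation}\label{boot}
Y(\rho_k,z)\le N2^{-9k/8}\qquad\text{for all }k\ge-2\text{ and }z\in\omega(\hat z,r/4).
\end{equation}

The function $v$ in \eqref{split} solves $v_t-\Delta v=F-\cP F$ with zero initial and boundary values. Let $\Gamma$ be the heat kernel of $\bR^d$, extended by zero for negative times. Since $\Gamma$ dominates the Dirichlet heat kernel, for a.e.\ $z$ we have
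$$
|v(z)|\le I(F,z):=\int_{Q_T}\Gamma(z-z')\big(|F|+|\cP F|\big)(z')\,dz'.
$$
We claim that if $f\in L_q(Q_T)$ vanishes in $\omega(z,2\rho)$, then
\begin{equation}\label{pot}
I(f,z)\le N\rho^{1-d}\|f\|_*.
\end{equation}
Outside $\omega(z,\rho)$, the function $\Gamma(z-\cdot)$ has $L_{d,\infty}$ norm at most $N\rho^{1-d}$. This part of the integral is thus controlled by H\"older's inequality and the first bound in Lemma \ref{near}. Inside $\omega(z,\rho)$ we have $f=0$. Since $\Gamma$ has unit mass in space, this part is at most $\rho^{-1}W(f,z,\rho)$, and the second bound in Lemma \ref{near} applies. This proves \eqref{pot}.

Finally, we write $F=F1_{Q_T\setminus\omega(z,2\rho_0)}+\sum_{j\ge0}F_j$, where the series converges in $L_q$. By \eqref{pot}, \eqref{Floc}, and \eqref{boot},
\begin{align*}
I(F,z)&\le N\rho_0^{1-d}\|F\|_*+N\sum_{j\ge0}\rho_j^{-1}Y(\rho_{j-2},z)\\
&\le N\rho_0^{1-d}\|F\|_*+N\rho_0^{-1}\sum_{j\ge0}2^{-j/8}.
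\end{align*}
This bound does not depend on $z\in\omega(\hat z,r/4)$. As $\tilde u$ is bounded there, so is $u$.
\end{proof}

It remains to count the cylinders in which the criterion fails.

\begin{proof}[Proof of Theorem \ref{th2}]
We denote the covering radius by $s$, and put $r=16s$ and $\ell=s^{1/d}$. Let $\{x_i\}$ be a maximal subset of $\partial\Omega$ whose points are at mutual distance at least $r/8$. Let $z_{ij}=(x_i,t_j)$, where $t_j=T-jr^2/32\ge t_*$ and $j\ge0$. Call $z_{ij}$ bad if
$$
E(4r,z_{ij})+G(r,z_{ij})>\epsilon_0,
$$
and let $M$ be the number of bad points.

Every $(x,t)$ with $\delta(x)\le s$ and $t_*\le t\le T$ has a neighborhood whose intersection with $Q_T$ lies in some $\omega(z_{ij},r/4)$. If $(x,t)$ is singular, this $z_{ij}$ is bad by Theorem \ref{th1}. Hence the covering number in the theorem is at most $NM$.

Put $F'=F1_{\{\delta<\ell\}}$ and $F''=F-F'$. By \eqref{split}, for small $s$,
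$$
G(r,z_{ij})\le W(F',z_{ij},r)+W(F'',z_{ij},r)+r\|\nabla\tilde p\|_{L_{\infty,1}(\Omega\times(t_*/2,T))}.
$$
By \eqref{sum2}, the second term is at most $Ns^{1/d}\|F\|_*$. Thus the last two terms add up to less than $\epsilon_0/2$ once $s$ is small, uniformly in $i$ and $j$.

The cylinders $\omega(z_{ij},4r)$ have bounded overlap, and they lie in $\{\delta<\ell\}$ for small $s$. Summing over the bad points and using \eqref{sum1}, we obtain
\begin{align*}
\frac{\epsilon_0}2M&\le\sum_{i,j}\big[E(4r,z_{ij})+W(F',z_{ij},r)\big]\\
&\le Nr^{2-d}\int_0^T\!\!\int_{\{\delta<\ell\}}\Big(|\nabla u|^2+\frac{|u|^2}{\delta^2}\Big)\,dx\,dt.
\end{align*}
Hardy's inequality along the normals to $\partial\Omega$ bounds the integral of $|u|^2/\delta^2$ over $\{\delta<\ell\}$ by $N$ times that of $|\nabla u|^2$ over the same set. This proves Theorem \ref{th2}, and with it Theorem \ref{th3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
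Choose a smooth domain $\Omega$ with $B^+(3/4)\subset\Omega\subset B^+(1)$, and work on the time interval $(-1,0)$. Let $F=-(u\cdot\nabla u)1_{Q^+(1/2)}$. Then $F\in L_q$ and $\|F\|_*<\infty$. Let $v$ be the Stokes solution in $\Omega$ with force $F$ and zero data, and define $(\tilde u,\tilde p)$ by \eqref{split}. This pair solves the homogeneous Stokes system in $Q^+(1/2)$, with $\tilde u=0$ on $\{x_d=0\}$ and $\tilde u,\nabla\tilde u,\tilde p\in L_q$.

We use Seregin's local estimate; see \cite[Section 2]{SS} and \cite[Lemma 2.4]{DG}. It states that such a pair in $Q^+(R)$ satisfies
$$
\tilde u,\ \tilde u_t,\ \nabla^2\tilde u,\ \nabla\tilde p\in L_{m,q}(Q^+(R/2))\qquad\text{for every }m<\infty.
$$
By the parabolic embedding theorem, $\tilde u$ is then bounded in $Q^+(1/4)$. The estimate applies again to $(\partial_i\tilde u,\partial_i\tilde p)$ in $Q^+(1/4)$ for $i<d$. Together with $\Delta\tilde p=0$, it gives $\nabla^2\tilde p\in L_{m,q}(Q^+(1/8))$. Hence $\nabla\tilde p\in L_{\infty,1}(Q^+(1/8))$.

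These are the only properties of $\tilde u$ and $\tilde p$ used in the proofs of Theorems \ref{th1} and \ref{th2}. Those proofs therefore apply to the points $z_{ij}$ which lie within parabolic distance $r$ of $\overline{Q^+(1/16)}$. They bound the covering number at radius $s$ by
$$
Ns^{2-d}\int_{Q^+(1/2)\cap\{x_d<s^{1/d}\}}|\nabla u|^2\,dz=o(s^{2-d}).\qedhere
$$
\end{proof}

\section*{Appendix}

In both proofs we rescale so that $\rho=1$ and $z=(0,0)$, and all spatial norms are taken over $\Omega(0,1)$. Let $\varphi$ be a smooth cut-off function which equals $1$ on $Q(0,1/2)$ and vanishes near the parabolic boundary of $Q(0,1)$. Since $u$ is divergence free and vanishes on $\partial\Omega$, we may replace $p$ in \eqref{energy} by $p-[p]$, where $[p](t)$ is the mean of $p$ over $\Omega(0,1)$. Because $d\le4$, the Sobolev--Poincar\'e inequality gives
$$
\int_{-1}^0\|p-[p]\|_2\,dt\le ND(1),\qquad\int_{-1}^0\|u\|_4^2\,dt\le NY(1).
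$$

\begin{proof}[Proof of Lemma \ref{en1}]
At a boundary point, the Poincar\'e inequality improves the last bound to $\int_{-1}^0\|u\|_4^2\,dt\le NE(1)$. Take $\psi=\varphi^2$ in \eqref{energy}, and let $M=\esssup_{-1<t<0}\|\varphi u\|_2$, which is finite. Since $|\nabla\psi|\le N\varphi$,
\begin{align*}
M^2+\int_{\omega(0,1)}|\nabla u|^2\varphi^2\,dz&\le NE(1)+NM\int_{-1}^0\big(\|u\|_4^2+\|p-[p]\|_2\big)\,dt\\
&\le NE(1)+NM\big[E(1)+D(1)\big].
\end{align*}
Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{en2}]
As in \cite{CKN,DG}, we test with a backward heat kernel. For $t\le0$, let $\psi(x,t)=\varphi(x,t)\Gamma(x,\gamma^2-t)$. Then $\psi\ge\gamma^{-d}/N$ in $Q(0,\gamma)$. In $Q(0,1)$ we have $|\nabla\psi|\le N\gamma^{-d-1}$ and $|\psi_t+\Delta\psi|\le N$. Thus \eqref{energy} gives
\begin{align*}
\gamma^{-2}Y(\gamma)&\le NA(1)+N\gamma^{-d-1}\int_{-1}^0\|u\|_2\big(\|u\|_4^2+\|p-[p]\|_2\big)\,dt\\
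&\le NY(1)+N\gamma^{-d-1}Y^{1/2}(1)\big[Y(1)+D(1)\big].
\end{align*}
The lemma follows because $\gamma^{1-d}\le\gamma^{-3}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKN} L. Caffarelli, R. Kohn, and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982).

\bibitem{CLT} H. Chen, S. Liang, and T.-P. Tsai, The local regularity theory for the Stokes and Navier--Stokes equations near the curved boundary, arXiv:2510.13028.

\bibitem{CY} H. J. Choe and M. Yang, The Minkowski dimension of boundary singular points in the Navier--Stokes equations, arXiv:1805.04724.

\bibitem{CV} K. Choi and A. Vasseur, Estimates on fractional higher derivatives of weak solutions for the Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014).

\bibitem{DG} H. Dong and X. Gu, Boundary partial regularity for the high dimensional Navier--Stokes equations, \emph{J. Funct. Anal.} 267 (2014).

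\bibitem{DW} H. Dong and K. Wang, Boundary $\epsilon$-regularity criteria for the 3D Navier--Stokes equations, \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem{Gi81} Y. Giga, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, \emph{Math. Z.} 178 (1981).

\bibitem{Gi85} Y. Giga, Domains of fractional powers of the Stokes operator in $L_r$ spaces, \emph{Arch. Rational Mech. Anal.} 89 (1985).

\bibitem{GS} Y. Giga and H. Sohr, Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains, \emph{J. Funct. Anal.} 102 (1991).

\bibitem{GKT} S. Gustafson, K. Kang, and T.-P. Tsai, Regularity criteria for suitable weak solutions of the Navier--Stokes equations near the boundary, \emph{J. Differential Equations} 226 (2006).

\bibitem{KLLT} K. Kang, B. Lai, C.-C. Lai, and T.-P. Tsai, The Green tensor of the nonstationary Stokes system in the half space, \emph{Comm. Math. Phys.} 399 (2023).

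\bibitem{KY} Y. Koh and M. Yang, The Minkowski dimension of interior singular points in the incompressible Navier--Stokes equations, arXiv:1603.01007.

\bibitem{Ku} I. Kukavica, The fractal dimension of the singular set for solutions of the Navier--Stokes system, \emph{Nonlinearity} 22 (2009).

\bibitem{LLP} J.-G. Liu, J. Liu, and R. Pego, Stability and convergence of efficient Navier--Stokes solvers via a commutator estimate, \emph{Comm. Pure Appl. Math.} 60 (2007).

\bibitem{LCR} Y. Lu, R. Chi, and W. Ren, An $\epsilon$-regularity criterion at one scale for 3-D Navier--Stokes equations and improved upper bound on the box dimension of the interior singular set, arXiv:2610.17569.

\bibitem{MR} N. Masmoudi and F. Rousset, Uniform regularity for the Navier--Stokes equation with Navier boundary condition, \emph{Arch. Ration. Mech. Anal.} 203 (2012).

\bibitem{RS} J. C. Robinson and W. Sadowski, Almost-everywhere uniqueness of Lagrangian trajectories for suitable weak solutions of the three-dimensional Navier--Stokes equations, \emph{Nonlinearity} 22 (2009).

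\bibitem{Sch} V. Scheffer, Boundary regularity for the Navier--Stokes equations in a half-space, \emph{Comm. Math. Phys.} 85 (1982).

\bibitem{Se} G. Seregin, Local regularity of suitable weak solutions to the Navier--Stokes equations near the boundary, \emph{J. Math. Fluid Mech.} 4 (2002).

\bibitem{SS} G. Seregin and T. Shilkin, The local regularity theory for the Navier--Stokes equations near the boundary, arXiv:1402.7181.

\bibitem{SSS} G. Seregin, T. Shilkin, and V. Solonnikov, Boundary partial regularity for the Navier--Stokes equations, \emph{Zap. Nauchn. Sem. POMI} 310 (2004).

\bibitem{So70} V. Solonnikov, On Green's matrices for elliptic boundary value problems I, \emph{Trudy Mat. Inst. Steklov.} 110 (1970).

\bibitem{So77} V. Solonnikov, Estimates for solutions of nonstationary Navier--Stokes equations, \emph{J. Soviet Math.} 8 (1977).

\bibitem{Va} A. Vasseur, Higher derivatives estimate for the 3D Navier--Stokes equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010).

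\bibitem{WY} Y. Wang and M. Yang, Improved bounds for box dimensions of potential singular points to the Navier--Stokes equations, \emph{Nonlinearity} 32 (2019); arXiv:1812.00900.

\end{thebibliography}

\end{document}
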